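\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}

\title{Sharp synchronization of interacting P\'olya urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ two-color P\'olya urns with a mean field interaction of strength $\alpha$. All moments of the largest distance between an urn and the average are determined up to constants independent of $N$, $\alpha$, the time and the order of the moment. For large $N$ we find the exact asymptotics of this distance, uniformly in time, and we show that the system synchronizes abruptly, at an explicit time $c_1\log N-c_2\log\log N+O(1)$. For fixed $N$ the common limit has a real-analytic density, and for $\alpha<1/2$ the rate $t^{-\alpha}$ is attained with probability one.
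\end{abstract}

\section{Introduction}

A large random system may be called synchronized when a typical component is close to the average, or only when all of its components are. The first notion can often be settled by a variance computation. The second depends on the rare components that resist the attraction of the others. The difference matters in systems with \emph{reinforcement}, where an unusual start is remembered for a long time.

The basic example of reinforcement is P\'olya's urn, in which each new ball copies the color of a ball chosen at random. Starting from $a$ red and $b$ white balls, the red fraction has a Beta distributed limit. Dai Pra, Louis and Minelli \cite{DLM} coupled $N$ such urns as follows:
\begin{itemize}
\item all urns start with $a\ge1$ red and $b\ge1$ white balls;
\item at every step each urn receives one ball. Given the past, the colors are independent, and urn $i$ receives a red ball with probability $\alpha Z_t+(1-\alpha)Z_t(i)$. Here $Z_t(i)$ is its red fraction, $Z_t$ is the average of these fractions, and $\alpha\in[0,1]$.
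\end{itemize}
They proved that for $\alpha>0$ all the $Z_t(i)$ have the same almost sure limit $Z_\infty$, and that the $L^2$ norm of $D_t(i)=Z_t(i)-Z_t$ has order $t^{-\alpha}$, $\sqrt{(\log t)/t}$ or $t^{-1/2}$ according as $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$. Crimaldi, Dai Pra and Minelli \cite{CDM} added central limit theorems. They also showed that $Z_\infty$ has no atoms in $(0,1)$ and that, for $\alpha<\frac12$, $t^\alpha D_t(i)$ has a limit which is nonzero with positive probability.

Here we sharpen both the $L^2$ and the almost sure statement. We find the order of every moment of $\max_i|D_t(i)|$ for all values of $N$, $t$ and $\alpha$ at once (Theorem \ref{th:Lp}): the worst urn at time $t$ is as far from the average as a typical urn at time $t/\log N$. For fixed $N$ we prove that $Z_\infty$ has a real-analytic density, jointly with the limits of the $t^\alpha D_t(i)$ when $\alpha<\frac12$; these limits are therefore almost surely nonzero (Theorem \ref{th:as}). For $N\to\infty$ we replace the order of magnitude by an explicit profile, valid uniformly in $t$ (Theorem \ref{th:profile}), and we locate the synchronization time within a bounded window (Theorem \ref{th:cutoff}).

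The results of \cite{DLM,CDM} have been extended to other reinforcement rates and to networks; see \cite{CDLM,ACG1,ACG2,ACG3,YJHB,DKS}. These limit theorems concern a fixed number of components and, as far as we know, none of the four theorems above was available. The exception is the existence of a density for $\alpha=1$, when the total content is a single urn with multiple drawings \cite{CK,KS}. We treat only the mean field interaction.

Several of our tools come from other models. The comparison of extremes with those of independent particles was developed for diffusions in \cite{KLZ}. Large deviations for one urn with linear reinforcement, including integral formulas for the cumulant generating function, are known \cite{BMS,Fr}. For the elephant random walk, which corresponds to a symmetric urn, precise asymptotics are obtained in \cite{GR,GLRS}. Our Lemma \ref{lem:LD} is a variant of these results, proved by the differential system method of \cite{FDP}. The genealogy of the balls used in Lemma \ref{lem:chf} is a standard representation (see e.g.\ \cite{Ku}).

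Section \ref{sec:model} fixes the notation. Section \ref{sec:sync} contains the results that hold for every $N$, and Section \ref{sec:large} those for $N\to\infty$.

\section{The model}\label{sec:model}

\subsection{Definition}

Let $N\ge2$ and put
\[
m=a+b,\qquad z=a/m,\qquad \beta=1-\alpha,\qquad n_t=t+m,\qquad r_t=1/n_{t+1}.
\]
Let $U(t,i)$, $t,i\geq1$, be independent and uniform on $[0,1]$, and let $\F_t=\sigma(U(s,i):s\le t,\ i\geq 1)$. The number of red balls in urn $i$ is given by $X_0(i)=a$ and $X_{t+1}(i)=X_t(i)+Y_t(i)$, where
\[
Y_t(i)=\one_{\{U(t+1,i)\le P_t(i)\}},\quad P_t(i)=\alpha Z_t+\beta Z_t(i),\quad Z_t(i)=\frac{X_t(i)}{n_t},\quad Z_t=\frac1N\sum_{i=1}^NZ_t(i).
\]
We write $D_t(i)=Z_t(i)-Z_t$, $\xi_t(i)=Y_t(i)-P_t(i)$ and $\bar\xi_t=\frac1N\sum_i\xi_t(i)$. Positive constants $c,C$ may change from line to line. The notation $f\asymp g$ means $cg\le f\le Cg$, while $f\sim g$ means $f/g\to1$.

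\subsection{Basic properties}\label{sec:basic}

\begin{itemize}
\item Let $\Pi_{s,t}=\prod_{k=s}^{t-1}(1-\alpha r_k)$ and $w_{k,t}=r_k\Pi_{k+1,t}$. Whatever the composition at time $s\le t$,
\begin{equation}\label{eq:dec}
Z_t=Z_s+\sum_{k=s}^{t-1}r_k\bar\xi_k,\qquad
D_t(i)=\Pi_{s,t}D_s(i)+\sum_{k=s}^{t-1}w_{k,t}\big(\xi_k(i)-\bar\xi_k\big).
\end{equation}
Indeed, $Z_{k+1}(i)=Z_k(i)-\alpha r_kD_k(i)+r_k\xi_k(i)$. Uniformly in $\alpha$,
\begin{equation}\label{eq:w}
\Pi_{s,t}=(n_s/n_t)^\alpha e^{O(1/n_s)},\qquad w_{k,t}\asymp(k+1)^{\alpha-1}t^{-\alpha}\quad(0\le k<t).
\end{equation}

\item If a martingale $M$ starts at $0$ and has increments bounded by constants whose squares sum to at most $v^2$, Azuma's inequality gives $\Prob(\sup_k|M_k|\ge x)\le2e^{-x^2/2v^2}$. For $d$ such martingales and $p\ge1$, a union bound yields
\begin{equation}\label{eq:max}
\Big\|\max_{i\le d}\sup_k|M_k(i)|\Big\|_p\le Cv\sqrt{p+\log d}.
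\end{equation}
Revealing the urns one at a time and using $\sum_{k\ge s}r_k^2\le1/n_s$, we also get
\begin{equation}\label{eq:mean}
\Prob\Big(\sup_{t\ge s}|Z_t-Z_s|\ge x\,\Big|\,\F_s\Big)\le2e^{-Nn_sx^2/2}.
\end{equation}

\item The limit $Z_\infty$ of the martingale $Z_t$ lies in $(0,1)$ almost surely (a special case of \cite{ACG3}). Indeed, $Z_t\ge a/n_t$, so the total number $Nn_tZ_t$ of red balls tends to infinity by the conditional Borel--Cantelli lemma. Since $\Var(Z_\infty|\F_t)\le Z_t/(Nn_t)$, we get $\Prob(Z_\infty=0|\F_t)\le1/(Nn_tZ_t)\to0$. The same argument applies to the white balls.
\end{itemize}

\section{Synchronization}\label{sec:sync}

We first estimate moments, with no restriction on the parameters. We then fix $N$ and $\alpha$ and describe the almost sure behavior.

\subsection{$L^p$-synchronization}

Set $\psi(x)=1$ for $0<x\le1$, and
\[
\psi(x)=x^{-\alpha}\Big(1+\int_1^xu^{2\alpha-2}\,du\Big)^{1/2}\qquad\text{for }x\ge1 .
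\]
For fixed $\alpha$ and $x\to\infty$, $\psi(x)$ has order $x^{-\alpha}$, $\sqrt{(\log x)/x}$ or $x^{-1/2}$ according as $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$.

\begin{theorem}\label{th:Lp}
There are $c,C>0$, depending only on $a$ and $b$, such that for all $N\ge2$, $\alpha\in[0,1]$, $1\le d\le N$, $t\ge1$ and $p\ge1$,
\[
c\,\psi\Big(\frac t{p+\log d}\Big)\le\Big\|\max_{i\le d}|D_t(i)|\Big\|_p\le\Big\|\sup_{s\ge t}\max_{i\le d}|D_s(i)|\Big\|_p\le C\,\psi\Big(\frac t{p+\log d}\Big).
\]
\end{theorem}

The case $d=1$, $p=2$ already contains both synchronization theorems of \cite{DLM}. The difficulty is in the lower bound, because the urns are dependent and the conditional variances can be small. The following lemma deals with both points. Put $V_t(j)=Z_t(2j-1)-Z_t(2j)$.

\begin{lemma}\label{lem:signs}
Let $\alpha\ge\frac14$, $1\le d'\le N/2$, and let $\sigma_{k,j}$ be independent uniform signs. For $p\geq1$,
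\[
\Big\|\max_{j\le d'}|V_t(j)|\Big\|_p\ge\frac{z(1-z)}{16}\,\Big\|\max_{j\le d'}\Big|\sum_{k=0}^{t-1}w_{k,t}\sigma_{k,j}\Big|\Big\|_p .
\]
\end{lemma}

\begin{proof}
For each value of the array $\sigma$ we define a law $\Prob_\sigma$ on trajectories, step by step. At step $k$, for each $j\le d'$, we modify the conditional law of $(Y_k(2j-1),Y_k(2j))$ by moving the mass $\sigma_{k,j}\eta_k$ from $(0,1)$ to $(1,0)$, where
\[
\eta_k=\frac{z(1-z)}{32}\,\frac{Z_k(1-Z_k)}{\E_\sigma[Z_k(1-Z_k)]}.
\]
The pairs and the remaining urns stay conditionally independent. Both outcomes originally have probability at least $\alpha^2Z_k(1-Z_k)$, so the step is well defined provided that $\E_\sigma[Z_k(1-Z_k)]\ge z(1-z)/2$. This holds by induction. The modification does not change the conditional law of $\frac1N\sum_iY_k(i)$, which has mean $Z_k$ and variance at most $Z_k(1-Z_k)$. Hence
\[
\E_\sigma[Z_{k+1}(1-Z_{k+1})]\ge(1-r_k^2)\,\E_\sigma[Z_k(1-Z_k)],
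\]
and $\prod_{k\ge0}(1-r_k^2)=m/(m+1)\geq\frac12$.

The function $\eta_k$ involves only the signs of earlier steps. Thus the average of the $k$-th transition probability over $(\sigma_{k,j})_j$ is the original transition probability. Integrating out the signs from the last step backwards, we see that the average of $\Prob_\sigma$ over $\sigma$ is $\Prob$. Moreover
\[
\E_\sigma V_{k+1}(j)=(1-\alpha r_k)\E_\sigma V_k(j)+2r_k\sigma_{k,j}\E_\sigma\eta_k ,
\]
so that $\E_\sigma V_t(j)=\frac{z(1-z)}{16}\sum_kw_{k,t}\sigma_{k,j}$. Jensen's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Lp}]
Put $q=p+\log d$. For $x\geq1$, $\psi(x)$ is nonincreasing in $\alpha$, so $\psi(x)\ge x^{-1/2}$. Consequently $x\psi'(x)/\psi(x)=-\alpha+1/(2x\psi(x)^2)\in[-1,1]$. Changing the argument of $\psi$ by a bounded factor therefore changes its value by a bounded factor.

\emph{Upper bound.} We may assume $t>q$. Applying \eqref{eq:dec}--\eqref{eq:max} with $s=\lceil q\rceil$, and using $|D_s(i)|\le1$,
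\[
\Big\|\max_{i\le d}|D_t(i)|\Big\|_p\le C(q/t)^\alpha+C\Big(q\,t^{-2\alpha}\int_q^tu^{2\alpha-2}du\Big)^{1/2}\le C\psi(t/q).
\]
Since $\Pi_{k+1,s}\in[0,1]$ is nondecreasing in $k$, summation by parts in \eqref{eq:dec} gives
\[
\sup_{s\ge t}|D_s(i)|\le|D_t(i)|+2\sup_{s\ge t}\Big|\sum_{k=t}^{s-1}r_k\big(\xi_k(i)-\bar\xi_k\big)\Big| .
\]
By \eqref{eq:max}, the last term contributes at most $C\sqrt{q/t}\le C\psi(t/q)$.

\emph{Lower bound.} Let $d'=\max(1,\lfloor d/2\rfloor)\ge d/3$. We have $\|\max_{j\le d'}|V_t(j)|\|_p\le2\|\max_{i\le d}|D_t(i)|\|_p$, using exchangeability if $d=1$. Set
\[
\varrho=\min\Big(\frac3{32},\frac{9z(1-z)}{16}\Big),\qquad \ell=\min\Big(t,\Big\lceil\frac q{\log(1/\varrho)}\Big\rceil\Big),
\]
so that $\psi(t/\ell)\asymp\psi(t/q)$. A union of $d'$ independent events, each of probability at least $\varrho^\ell$, has probability at least
\begin{equation}\label{eq:union}
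\tfrac12\min(1,d'\varrho^\ell)\ge\varrho e^{-p}/6\ge c^p .
\end{equation}

Suppose $\alpha<\frac14$. Apply \eqref{eq:union} to the events
\[
\big\{U(k,2j-1)\le\tfrac34z\ \text{ and }\ U(k,2j)>1-\tfrac34(1-z)\ \text{ for all }k\le\ell\big\},\qquad j\le d'.
\]
On the $j$-th event, by induction, urn $2j-1$ receives only red balls and urn $2j$ only white balls up to time $\ell$. Thus $V_\ell(j)=\ell/n_\ell\ge c$. Since $\E[V_t(j)|\F_\ell]=\Pi_{\ell,t}V_\ell(j)$, Jensen's inequality gives $\|\max_j|V_t(j)|\|_p\ge c(\ell/t)^\alpha$. This suffices, because $\psi(x)\le\sqrt3\,x^{-\alpha}$ in this range of $\alpha$.

Suppose $\alpha\ge\frac14$. We use the block argument of \cite{MS}. Split $\sum_kw_{k,t}\sigma_{k,j}$ into $\ell$ independent sums according to the residue of $k$ modulo $\ell$. By \eqref{eq:w}, each has variance at least
\[
c\,t^{-2\alpha}\sum_{1\le i\le t/\ell}(i\ell)^{2\alpha-2}\ge c\,\ell^{-2}\psi(t/\ell)^2 .
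\]
By symmetry and the Paley--Zygmund inequality, each is at least half its standard deviation with probability at least $3/32$. The whole sum is therefore at least $c\psi(t/\ell)$ with probability at least $\varrho^\ell$. Now use \eqref{eq:union} and Lemma \ref{lem:signs}.
\end{proof}

\subsection{Almost sure synchronization}

For $\alpha>0$, Theorem \ref{th:Lp} implies $Z_t(i)\to Z_\infty$ almost surely. In this subsection constants may depend on $N$ and $\alpha$.

\begin{theorem}\label{th:as}
{\rm(i)} For $0<\alpha\le1$, $Z_\infty$ has a density, which is real-analytic on $(0,1)$.

{\rm(ii)} For $0<\alpha<\frac12$, let $\widetilde D(i)$ be the almost sure limit of $t^\alpha D_t(i)$. The vector $(Z_\infty,\widetilde D(1),\dots,\widetilde D(N-1))$ has a density, which is real-analytic on $(0,1)\times\R^{N-1}$. In particular, $\widetilde D(1),\dots,\widetilde D(N)$ are almost surely nonzero and pairwise distinct.
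\end{theorem}

Thus, for $\alpha<\frac12$, every urn approaches the average at the exact rate $t^{-\alpha}$, and the ranking of the urns eventually freezes.

We treat the two parts together. Write $\one=(1,\dots,1)$. For (i) let $\V=\R\one$ and $M_t=Z_t\one$. For (ii) let $\V=\R^N$ and $M_t=Z_t\one+D_t/\Pi_{0,t}$. By \eqref{eq:dec} and \eqref{eq:w}, $M_t$ is a $\V$-valued martingale bounded in $L^2$. We denote its limit by $M$ and estimate its characteristic function.

\begin{lemma}\label{lem:chf}
For each $\delta\in(0,\frac12)$ there are $c,C,K>0$ such that, for all $s\ge1$ and $\lambda\in\V$ with $|\lambda|\ge Kn_s$,
\[
\Big|\E\Big[e^{\ii\langle\lambda,M\rangle};\ \delta\le Z_s\le1-\delta\Big]\Big|\le Ce^{-cs}.
\]
\end{lemma}

\begin{proof}
Write $\lambda=\bar\lambda\one+\lambda^\circ$ with $\lambda^\circ\perp\one$, and set
\[
e_t(i)=\bar\lambda+\lambda^\circ(i)/\Pi_{0,t},\qquad \eps_t=\max_i|e_t(i)|/n_t .
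\]
Then $\langle\lambda,M_t\rangle=\sum_ie_t(i)Z_t(i)$, a martingale with increments $\sum_ir_te_{t+1}(i)\xi_t(i)$. We have $\eps_t\asymp(|\bar\lambda|+|\lambda^\circ|n_t^\alpha)/n_t$, and either $\lambda^\circ=0$ or $\alpha<\frac12$. Hence, uniformly in $\lambda$,
\begin{equation}\label{eq:eps}
\eps_t\ge c|\lambda|/n_t,\qquad \eps_k\ge c\,\eps_tn_t/n_k\quad(k\ge t),\qquad\sum_{k>t}\eps_k^2\le Cn_t\eps_t^2 .
\end{equation}

\emph{Step 1: the weight of a ball.} Realize the process as follows. Each new ball independently chooses a parent and copies its color. With probability $\alpha$ the parent is uniform in the whole system, and otherwise it is uniform in the same urn. In this proof $\F_t$ is generated by the choices up to time $t$.

For a ball $x$ present at time $t$, consider the family consisting of $x$ and its descendants through births after time $t$. Let $Z^x_k(i)$ be its fraction in urn $i$ at time $k\ge t$. These fractions evolve like the red fractions in a system where $x$ is the only red ball at time $t$. So the \emph{weight}
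\[
g_t(x)=\lim_{k\to\infty}\sum_ie_k(i)Z_k^x(i)
\]
exists almost surely and in $L^2$. The expected number of births in the family is $1/n_t$ at each step, so $\Var\,g_t(x)\le\sum_{k>t}\eps_k^2/n_t$. For $x$ in urn $i$ we obtain
\begin{equation}\label{eq:g}
\E g_t(x)=e_t(i)/n_t,\qquad\E g_t(x)^2\le C\eps_t^2 .
\end{equation}
The weights at time $t$ are independent of $\F_t$, and their joint law is invariant under permutations of the balls within an urn. Furthermore, $\langle\lambda,M\rangle$ is the sum of $g_t(x)$ over the red balls present at time $t$, and $g_t(x)$ is the sum of $g_k(y)$ over the members $y$ of the family at time $k$.

\emph{Step 2: two balls have different weights.} Let $n_t\ge6$, let $x\ne x'$ be balls of urn $1$ at time $t$, and put $G=g_t(x)-g_t(x')$. Let $t'=t+n_t$ and choose $i$ maximizing $|e_{t'}(i)|$. Consider the event that, during $(t,t']$, the ball $x$ has exactly one child, this child is in urn $i$, and neither this child nor $x'$ has children. Its probability is at least
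\[
n_t\cdot\frac\alpha{2Nn_t}\Big(1-\frac3{n_t}\Big)^{Nn_t}\ge c .
\]
On this event $|\E[G|\F_{t'}]|=\eps_{t'}$, so $\E|G|\ge c\eps_t$ by \eqref{eq:eps}. Also $\E G^2\le C\eps_t^2$. The Paley--Zygmund and Chebyshev inequalities give $c_1,C_1>0$, independent of $t$ and $\lambda$, such that
\begin{equation}\label{eq:G}
\Prob\big(c_1\eps_t\le|G|\le C_1\eps_t\big)\ge c_1 .
\end{equation}

\emph{Step 3: swapping pairs.} Let $t$ be the first time at which $\eps_t\le1/C_1$. By \eqref{eq:eps}, if $K$ is large then $n_t\ge2n_s\ge6$ and $\eps_t\ge c$. In particular $\Pi_{s,t}\le e^{-\alpha/2}$. By \eqref{eq:dec}, $Z_t(1)$ equals $\Pi_{s,t}Z_s(1)+(1-\Pi_{s,t})Z_s$ plus a sum of martingale differences bounded by $r_k$, $s\le k<t$. Put $\delta'=\frac12(1-e^{-\alpha/2})\delta$. Azuma's inequality gives
\[
\Prob\big(\delta\le Z_s\le1-\delta,\ Z_t(1)\notin[\delta',1-\delta']\big)\le2e^{-cs}.
\]
It remains to bound $\E[e^{\ii\langle\lambda,M\rangle}|\F_t]$ when $Z_t(1)\in[\delta',1-\delta']$. Fix such a past, and form $\lceil\delta'n_t\rceil$ disjoint pairs $(x_j,x_j')$, each made of a red and a white ball of urn $1$. Let $G_j=g_t(x_j)-g_t(x_j')$. Averaging over all swaps within the pairs, we find
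\begin{equation}\label{eq:cos}
\big|\E[e^{\ii\langle\lambda,M\rangle}|\F_t]\big|\le\E\prod_j|\cos(G_j/2)|\le\E e^{-S/2},\qquad S=\sum_j\sin^2(G_j/2).
\end{equation}
By \eqref{eq:G} and the choice of $t$, $\E S\ge cn_t$.

Now $S$ is a function of the independent choices made after time $t$. Changing the parent of a ball $y$ born at time $k$ at most transfers the weight $g_k(y)$ from one family to another, so it changes $S$ by at most $|g_k(y)|$. This weight depends only on choices after time $k$. Reveal the choices one at a time in chronological order. By \eqref{eq:g}, the increment of the Doob martingale of $S$ at $y$ is bounded by $\E|g_k(y)|\le C\eps_k$. By \eqref{eq:eps}, the squares of these bounds sum to at most $Cn_t$. Azuma's inequality gives $\Prob(S\le\E S/2)\le2e^{-cn_t}$, so \eqref{eq:cos} is at most $Ce^{-cs}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:as}]
We use the Fourier--Bros--Iagolnitzer criterion \cite[\S6]{Sj}: the law of a random vector $M$ in a Euclidean space $\V$ has a real-analytic density near $x_0$ if
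\begin{equation}\label{eq:FBI}
\Big|\E\,e^{\ii\langle\lambda,M\rangle-|\lambda||M-x|^2/2}\Big|\le Ce^{-c|\lambda|}
\end{equation}
for all $\lambda\in\V$ and all $x$ in a neighborhood of $x_0$.

Let the average $\bar x$ of the coordinates of $x$ lie in $[4\delta,1-4\delta]$. For large $|\lambda|$ take $s=\lfloor|\lambda|/4K\rfloor$. On $\{Z_s\notin[\delta,1-\delta]\}$ we have $|M-x|\ge|Z_\infty-\bar x|\ge2\delta$, except on an event of probability at most $2e^{-cs}$, by \eqref{eq:mean}. This part of the expectation satisfies \eqref{eq:FBI}. On $\{Z_s\in[\delta,1-\delta]\}$ write
\[
e^{-|\lambda||M-x|^2/2}=\int_{\V} e^{\ii\sqrt{|\lambda|}\langle y,M-x\rangle}\,\mathcal N(dy),
\]
where $\mathcal N$ is the standard Gaussian law on $\V$. Outside a set of $\mathcal N$-measure at most $Ce^{-c|\lambda|}$ we have $|\lambda+\sqrt{|\lambda|}\,y|\ge|\lambda|/2\ge Kn_s$, and Lemma \ref{lem:chf} applies. This proves \eqref{eq:FBI}.

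So the law of $M$ has a real-analytic density on $\{0<\bar x<1\}$, a set of full measure by Section \ref{sec:basic}. Since $t^\alpha\Pi_{0,t}$ has a positive limit, the variables in (i) and (ii) are invertible linear images of $M$. The last assertion follows from absolute continuity and $\sum_i\widetilde D(i)=0$.
\end{proof}

\section{A large number of urns}\label{sec:large}

We now fix $\alpha\in(0,1]$, on which constants may depend, and let $N\to\infty$. We state the results for
\[
\Delta_t=\max_{i\le N}\big(Z_t(i)-Z_t\big).
\]
Exchanging $a$ and $b$ gives those for $\max_i(Z_t-Z_t(i))$, and $\max_i|D_t(i)|$ is the larger of the two quantities.

Put $\gamma=\alpha(1-z)$ and $\nu=\beta/(1-\gamma)$. For $\alpha<1$ let $\kappa=\gamma/\beta$ and
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)=\theta-\log J(1-e^{-\theta}),\qquad J(\omega)=\int_0^1\big(1+\omega(v^{-\beta}-1)\big)^\kappa\,dv .
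\end{equation}
For $\alpha=1$ let $\Lambda(\theta)=\log(ze^\theta+1-z)$. For $0<x<1-z$ and $\tau>0$ define
\[
I(x)=\sup_{\theta>0}\big\{\theta(z+x)-\Lambda(\theta)\big\},\qquad h(\tau)=\inf_{\theta>0}\frac{\Lambda(\theta)-z\theta+1/\tau}\theta .
\]

\begin{theorem}\label{th:profile}
For every $p\in[1,\infty)$,
\[
\lim_{N\to\infty}\ \sup_{t\ge1}\ \Big\|\frac{t+m}t\cdot\frac{\Delta_t}{h(t/\log N)}-1\Big\|_p=0 .
\]
As $\tau\to\infty$ we have $h(\tau)\sim h_\infty(\tau)$, where
\[
h_\infty(\tau)=\begin{cases}
\alpha^{-\alpha}(K_*/\beta)^\beta\,\tau^{-\alpha}&\text{for }0<\alpha<\frac12,\\[2pt]
\sqrt{2z(1-z)(\log\tau)/\tau}&\text{for }\alpha=\frac12,\\[2pt]
\sqrt{2z(1-z)/((2\alpha-1)\tau)}&\text{for }\frac12<\alpha\le1,
\end{cases}
\]
$K_*=(1-z)(1-\kappa)\,\mathrm B(2-1/\beta,\,1/\beta-\kappa)$, and $\mathrm B$ is the Beta function.
\end{theorem}

\begin{theorem}\label{th:cutoff}
Let $0<\eps<1-z$, and let $T_\eps$ be the last time at which $\Delta_t\ge\eps$, or $0$ if there is none. As $N\to\infty$, the random variables
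\[
T_\eps-\frac1{I(\eps)}\Big[\log N-\Big(\frac12+\frac{b(1-\alpha)}{1-\alpha b/m}\Big)\log\log N\Big]
\]
are tight.
\end{theorem}

The proofs rest on two lemmas about a single urn $\widehat X$ in which the average is frozen at $z$. That is, $\widehat X_0=a$, and $\widehat X$ increases by one at time $t+1$ with conditional probability $\alpha z+\beta\widehat X_t/n_t$.

\begin{lemma}\label{lem:LD}
The derivative $\Lambda'$ increases strictly from $z$ to $1$ on $(0,\infty)$. If $0<x<1-z$ and $y_t=(z+x)t+O(1)$, then for large $t$
\[
\Prob(\widehat X_t\ge y_t)\asymp t^{-1/2-b\nu}e^{-tI(x)} .
\]
\end{lemma}

\begin{proof}
Let $\Phi_t(\theta)=\E e^{\theta\widehat X_t}$ and fix $\theta_0>0$. We claim that
\begin{equation}\label{eq:quasi}
\Phi_t(\theta)=H(\theta)\,t^{-b\nu}e^{t\Lambda(\theta)}(1+o(1))
\end{equation}
uniformly in a complex neighborhood of $\theta_0$, with $H$ analytic and nonzero, and that for each $\delta>0$
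\begin{equation}\label{eq:aper}
|\Phi_t(\theta_0+\ii\varphi)|\le Ce^{t(\Lambda(\theta_0)-c)}\qquad(\delta\le|\varphi|\le\pi).
\end{equation}
For $\alpha=1$ both claims are clear, since $\widehat X_t-a$ is binomial. In Steps 1--3 we assume $\alpha<1$.

\emph{Step 1: a generating function.} Let $R(u),W(u)$ solve
\begin{equation}\label{eq:ODE}
R'=R\big((1-\gamma)R+\gamma W\big),\qquad W'=W\big(\alpha zR+(1-\alpha z)W\big),
\end{equation}
with $R(0)=e^\theta$ and $W(0)=1$. Their Taylor coefficients are polynomials in $e^\theta$ with nonnegative coefficients. With $P=\alpha z+\beta j/(j+l)$ we have
\[
(R^jW^l)'=(j+l)\big[P\,R^{j+1}W^l+(1-P)R^jW^{l+1}\big].
\]
Iterating this identity gives
\begin{equation}\label{eq:gf}
R(u)^aW(u)^b=\sum_{t\ge0}\binom{t+m-1}t\Phi_t(\theta)u^t .
\end{equation}
For real $\theta>0$, put $A(v)=1-e^{-\theta}+e^{-\theta}v^\beta$. The solution is parametrized by $v\in(0,1]$:
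\[
u=e^{-\theta}\int_v^1y^{-\gamma}A(y)^\kappa dy,\qquad R=e^\theta v^{\gamma-1}A(v)^{-\kappa},\qquad W=v^{\gamma+\beta-1}A(v)^{-\kappa-1}.
\]
This is checked by logarithmic differentiation, using $dv/du=-Rv$. The solution explodes at $u_*(\theta)=e^{-\Lambda(\theta)}$. By Pringsheim's theorem, the Taylor series of $R$ and $W$ converge for $|u|<u_*(\theta)$.

Expanding $A^\kappa$ in powers of $y^\beta$, we get $u_*-u=v^{1-\gamma}H_0(v^\beta,\theta)$, with $H_0$ analytic and nonzero near $(0,\theta_0)$. By the implicit function theorem, $v^\beta$ is an analytic function of $(u_*-u)^\nu$ and $\theta$. Hence
\begin{equation}\label{eq:sing}
R=(u_*-u)^{-1}H_1\big((u_*-u)^\nu,\theta\big),\qquad W=(u_*-u)^{\nu-1}H_2\big((u_*-u)^\nu,\theta\big),
\end{equation}
with $H_1,H_2$ analytic and nonzero near $(0,\theta_0)$.

\emph{Step 2: there is no other dominant singularity.} Let $R_0,W_0$ be the solution for $\theta_0$, and let $u_0=u_*(\theta_0)$. By \eqref{eq:sing}, $R_0(y)\asymp(u_0-y)^{-1}$ and $W_0$ is integrable on $[0,u_0)$. Take $\theta=\theta_0+\ii\varphi$ and $u=ye^{\ii\chi}$, $0\le y<u_0$, with $(\varphi,\chi)\ne(0,0)$ modulo $2\pi$. Then $|R(u)|\le R_0(y)$ and $|W(u)|\le W_0(y)$, so
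\[
\frac d{dy}\log|R|=\mathrm{Re}\big[e^{\ii\chi}((1-\gamma)R+\gamma W)\big]\le\frac d{dy}\log R_0 ,
\]
with strict inequality at $y=0$. Thus $|R|\le(1-\eta)R_0$ for $y\ge u_0/2$ and some $\eta\in(0,1)$. Inserting this bound in the equation gives
\[
\frac d{dy}\log|R|\le(1-\eta)\frac d{dy}\log R_0+\gamma W_0 .
\]
So $|R|\le CR_0^{1-\eta}$, which is integrable. Both $R$ and $W$ are then integrable along the ray, and hence bounded along it by \eqref{eq:ODE}. By local existence and analytic dependence on initial data, they extend analytically in $(u,\theta)$ to a neighborhood of $(u_0e^{\ii\chi},\theta_0+\ii\varphi)$.

\emph{Step 3: the coefficients.} By compactness, for $\delta\le|\varphi|\le\pi$ the function \eqref{eq:gf} is analytic and uniformly bounded in a fixed disc of radius larger than $u_0$. Cauchy's estimate gives \eqref{eq:aper}.

For $\theta$ near $\theta_0$ use the variable $\zeta=u/u_*(\theta)$. Formula \eqref{eq:sing} continues $R,W$ to a slit neighborhood of $\zeta=1$, and Step 2 with $\varphi=0$ continues them across the rest of the unit circle. These continuations agree with the Taylor series for real $\theta$ and $|\zeta|<1$, so they patch together. For some $\eta>0$, on $\{|\zeta|<1+\eta\}\setminus[1,\infty)$ and uniformly for $\theta$ near $\theta_0$, we obtain
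\[
R^aW^b=H_3(\theta)(1-\zeta)^{b\nu-m}\big(1+O(|1-\zeta|^\nu)\big),
\]
with $H_3$ analytic and nonzero. By the transfer theorem \cite{FO}, a function that is analytic and $O(|1-\zeta|^{-\rho})$ on this domain has coefficients $O(t^{\rho-1})$, and uniformity in parameters is preserved. Comparing with \eqref{eq:gf} proves \eqref{eq:quasi}.

\emph{Step 4: strict convexity.} For $\alpha=1$ the assertion on $\Lambda'$ is immediate, and $\Lambda''>0$. For $\alpha<1$, $J$ is $C^1$ on $[0,1]$, with $J'>0$ and $J'(0)=1-z$. So $\Lambda'(0+)=z$, $\Lambda'<1$ and $\Lambda'(\infty)=1$. By \eqref{eq:quasi}, $\Lambda$ is convex. The recursion $\Phi_{t+1}=\Phi_t+(e^\theta-1)(\alpha z\Phi_t+\beta\Phi_t'/n_t)$, together with \eqref{eq:quasi} and its derivative, yields
\[
e^{\Lambda}=1+(e^\theta-1)(\alpha z+\beta\Lambda').
\]
If $\Lambda''(\theta)=0$, then $\Lambda'''(\theta)=0$ by convexity. Differentiating the last identity once and twice then gives $\Lambda'e^\Lambda=e^\theta(\alpha z+\beta\Lambda')=(\Lambda')^2e^\Lambda$ at $\theta$. This contradicts $z\le\Lambda'<1$. Hence $\Lambda''>0$.

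\emph{Step 5: tilting.} Choose $\theta_0$ with $\Lambda'(\theta_0)=z+x$, and let $Q_t(j)=e^{\theta_0j}\Prob(\widehat X_t=j)/\Phi_t(\theta_0)$. The characteristic function of $Q_t$ is $\Phi_t(\theta_0+\ii\varphi)/\Phi_t(\theta_0)$. By \eqref{eq:quasi} it is bounded by $Ce^{-ct\varphi^2}$ for small $\varphi$, and by \eqref{eq:aper} it is exponentially small on the rest of $[-\pi,\pi]$. Fourier inversion and \eqref{eq:quasi} give, uniformly in $j$,
\[
\sqrt{2\pi t\Lambda''(\theta_0)}\;Q_t(j)=\exp\Big(-\frac{(j-(z+x)t)^2}{2t\Lambda''(\theta_0)}\Big)+o(1).
\]
Therefore $\Prob(\widehat X_t\ge y_t)=\Phi_t(\theta_0)\sum_{j\ge y_t}e^{-\theta_0j}Q_t(j)\asymp t^{-1/2}\Phi_t(\theta_0)e^{-\theta_0(z+x)t}$, and \eqref{eq:quasi} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:chaos}
Fix $K>0$. Let $\mathcal A_N$ be a set of paths on $\{0,\dots,\lfloor K\log N\rfloor\}$ which is increasing for the pointwise order. Then, as $N\to\infty$,
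\[
\Prob\big(X(i)\notin\mathcal A_N\text{ for all }i\le N\big)=\exp\big(-N\Prob(\widehat X\in\mathcal A_N)\big)+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mean}, the event $\Omega_N=\{\sup_t|Z_t-z|\le N^{-1/3}\}$ has probability tending to one. Define $X^\pm(i)$ with the same uniform variables as $X(i)$, but with $Z_t$ replaced by $z\pm N^{-1/3}$. For each sign these are $N$ independent urns. On $\Omega_N$, induction on $t$ gives $X^-_t(i)\le X_t(i)\le X_t^+(i)$.

The transition probabilities of $\widehat X$ are bounded away from $0$ and $1$. So on paths of the given length the law of $X^\pm(i)$ has density $\exp(O(N^{-1/3}\log N))$ with respect to that of $\widehat X$. Up to $o(1)$, the probability in the statement thus lies between two numbers of the form $\big(1-(1+o(1))\Prob(\widehat X\in\mathcal A_N)\big)^N$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}]
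The function $h$ is concave in $1/\tau$, hence continuous. By Lemma \ref{lem:LD}, $0<h\le1-z$ and $I$ is strictly increasing. Since $\theta-\Lambda(\theta)$ is bounded, $h(\tau)=1-z$ for small $\tau$, and we put $h(0)=1-z$. From the definitions, for $0<x<1-z$,
\begin{equation}\label{eq:hI}
\tau I(x)>1\ \text{ if }x>h(\tau),\qquad\tau I(x)<1\ \text{ if }x<h(\tau).
\end{equation}
Take any $t=t_N\geq1$, along a subsequence of $N$ on which $\tau_N=t/\log N\to\tau\in[0,\infty]$.

\emph{Case 1: $\tau<\infty$.} On $\Omega_N$,
\[
\frac{n_t}t\Delta_t=\max_i\frac{X_t(i)-a}t-z+o(1).
\]
If $\tau=0$, the urn $\widehat X$ receives only red balls up to time $t$ with probability at least $(\alpha z)^t=N^{-o(1)}$. If $\tau>0$, Lemma \ref{lem:LD} gives $\Prob(\widehat X_t\ge a+(z+x)t)=N^{-\tau I(x)+o(1)}$. In both situations, Lemma \ref{lem:chaos} and \eqref{eq:hI} show that $n_t\Delta_t/t\to h(\tau)$ in probability.

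\emph{Case 2: $\tau=\infty$ and $\alpha<\frac12$.} Here $\mu=1/\beta\in(1,2)$ and $\kappa<1$. Substituting $y=\omega(v^{-\beta}-1)$ in \eqref{eq:Lambda}, we get, as $\omega\downarrow0$,
\[
J(\omega)-1-(1-z)\omega=\mu\,\omega^\mu\int_0^\infty\frac{(1+y)^\kappa-1-\kappa y}{(\omega+y)^{\mu+1}}\,dy\sim-K_*\omega^\mu .
\]
We used monotone convergence, and two integrations by parts to evaluate the limit. Thus $\Lambda(\theta)-z\theta\sim K_*\theta^\mu$ as $\theta\downarrow0$. Since $(\Lambda(\theta)-z\theta)/\theta$ is positive and increasing, only small $\theta$ matter in the definition of $h$ at large arguments. Minimizing gives $h\sim h_\infty$.

Let $s=\lceil K\log N\rceil$ with $K$ fixed. By \eqref{eq:dec}--\eqref{eq:max}, for large $N$,
\[
\tau_N^\alpha\,\E|\Delta_t-\Pi_{s,t}\Delta_s|\le CK^{\alpha-1/2}.
\]
By Case 1 and \eqref{eq:w}, $\tau_N^\alpha\Pi_{s,t}\Delta_s\to K^\alpha h(K)$ in probability. Letting $K\to\infty$ shows that $\Delta_t/h_\infty(\tau_N)\to1$ in probability.

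\emph{Case 3: $\tau=\infty$ and $\alpha\ge\frac12$.} Let $s=\lceil(\log\log\tau_N)\log N\rceil$ and $v^2=\sum_{k=s}^{t-1}w_{k,t}^2$. By \eqref{eq:w},
\begin{equation}\label{eq:v}
\begin{gathered}
v\sqrt{2z(1-z)\log N}\sim h_\infty(\tau_N),\qquad\Pi_{s,t}=o\big(v\sqrt{\log N}\big),\\
w^*:=\max_{s\le k<t}w_{k,t}\le C(st)^{-1/2}=o\big(v/\sqrt{\log N}\big).
\end{gathered}
\end{equation}
The first term of $D_t(i)$ in \eqref{eq:dec} is therefore negligible. So is $\sum_kw_{k,t}\bar\xi_k$, whose variance is at most $v^2/N$.

Let $\xi^0_k(i)=\one_{\{U(k+1,i)\le z\}}-z$. The martingale difference $\xi_k(i)-\xi_k^0(i)$ is bounded by $1$ and has conditional variance at most $|P_k(i)-z|$. By Theorem \ref{th:Lp} and \eqref{eq:mean}, there are $\eta_N\to0$ such that the event $\Omega_N'=\{\sup_{k\ge s}\max_i|P_k(i)-z|\le\eta_N\}$ has probability tending to one. Freedman's inequality \cite{Fre} gives, for fixed $x>0$,
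\[
\Prob\Big(\Big|\sum_{k=s}^{t-1}w_{k,t}\big(\xi_k(i)-\xi^0_k(i)\big)\Big|\ge xv\sqrt{\log N},\ \Omega_N'\Big)\le2\exp\Big(-\frac{x^2\log N}{2\eta_N+2xw^*\sqrt{\log N}/v}\Big),
\]
which is $o(1/N)$. We may thus replace $\Delta_t$ by the maximum of the independent sums $S(i)=\sum_{k=s}^{t-1}w_{k,t}\xi_k^0(i)$. They have variance $z(1-z)v^2$ and independent terms of size $o(v/\sqrt{\log N})$. Kolmogorov's exponential bounds \cite[\S5.2]{St} then give
\[
\Prob\big(S(i)\ge xv\sqrt{2z(1-z)\log N}\big)=N^{-x^2+o(1)} .
\]
By \eqref{eq:v}, $\Delta_t/h_\infty(\tau_N)\to1$ in probability.

This also proves $h\sim h_\infty$ for $\alpha\geq\frac12$. Given $x_j\to\infty$, Case 1 allows us to choose $N_j\to\infty$ so fast that, with $N_j$ urns and $t=\lceil x_j\log N_j\rceil$, we have $\Delta_t/h(x_j)\to1$ in probability. We have just seen that $\Delta_t/h_\infty(x_j)\to1$ along the same sequence.

\emph{Conclusion.} The ratio in the statement tends to $1$ in probability along every sequence $t_N$. Since $h$ is continuous, positive and equivalent to $h_\infty$, we have $h\asymp\psi$. By Theorem \ref{th:Lp} the ratio is bounded in $L^{2p}$, uniformly in $N$ and $t$, so the convergence holds in $L^p$.
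\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
The centering in the statement is $t_N=[\log N-(\frac12+b\nu)\log\log N]/I(\eps)$. Let $y_t^\pm=(z+\eps)n_t\pm1$ and fix $K>1/I(\eps)$. On $\Omega_N$, for large $N$ and $t\le K\log N$,
\[
X_t(i)\ge y_t^+\ \Longrightarrow\ D_t(i)\ge\eps\ \Longrightarrow\ X_t(i)\ge y_t^- .
\]
By Lemma \ref{lem:LD} and the choice of $t_N$, for $t\ge t_N/2$,
\[
N\,\Prob(\widehat X_t\ge y_t^\pm)\asymp(t_N/t)^{1/2+b\nu}e^{-(t-t_N)I(\eps)} .
\]
Fix an integer $k\ge1$. Lemma \ref{lem:chaos}, applied at the single time $\lfloor t_N\rfloor-k$, gives
\[
\limsup_{N\to\infty}\Prob\big(T_\eps<\lfloor t_N\rfloor-k\big)\le\exp\big(-ce^{kI(\eps)}\big).
\]
Next apply Lemma \ref{lem:chaos} to the paths that are at least $y_t^-$ at some $t\in(t_N+k,K\log N]$, and sum over these $t$. For later times use Theorem \ref{th:Lp} and Markov's inequality. We obtain
\[
\limsup_{N\to\infty}\Prob\big(T_\eps>t_N+k\big)\le Ce^{-kI(\eps)}+C\psi(K)/\eps .
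\]
The constants do not depend on $k$ or $K$. Letting $K\to\infty$ and then $k\to\infty$ proves tightness.
\end{proof}

\begin{remark}
The function $I$ depends on the initial composition only through the fraction $a/m$. The actual number of initial balls appears in the $\log\log N$ term of Theorem \ref{th:cutoff}, through the exponent $b\nu$. It disappears for $\alpha=1$, where an urn gives no preference to its own balls.
\end{remark}

\end{document}
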